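\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE A Sharp Upper Limit on the String Scale\\[2mm] from a Megaxion}\\[9mm]
{\bf Abstract}
\end{center}

\noindent
A heavy Ramond-Ramond axion coupled to gluons and photons (a {\it megaxion}) has been proposed as a signal of a string scale between $7$ and $10^4$ TeV, the spread being due to the unknown compact geometry. We remove this unknown. For Type IIB Calabi-Yau orientifolds and F-theory, at leading order, we bound the couplings of $C_4$ axions to gauge bosons for all topologies and all K\"ahler classes. The only geometric input is the area of the smallest rational curve. The bound follows from Mori's cone theorem and is saturated by an explicit $SU(3)$ model. It proves the conjectured inequality $M_s\lesssim 2\pi\sqrt S f$, with explicit constants, for all seven-brane gauge groups and all prime toric divisors of Kreuzer-Skarke hypersurfaces. For the original 750 GeV benchmark, with no curve below string size, the upper end of the window falls to about 12 TeV if the stacks wrap distinct brane-image pairs, and to 27 TeV for any placement. In Type IIA we derive a sum rule showing that an axion made heavy by NS flux misses the benchmark rate by about seventeen orders of magnitude.

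\section{Introduction}

The diphoton excess at 750 GeV in the 2015 LHC data disappeared with more luminosity \cite{gone}. It left behind a question which applies to any axion that may be found: how far above the measured decay constant can the string scale lie?

Ib\'a\~nez and Mart\'in-Lozano \cite{IML} interpreted the excess as a closed string axion of an intersecting brane model, coupled to gluons and hypercharge but not to $W$'s, and made heavy by flux monodromy. They inferred $M_s\simeq 7-10^4$ TeV. Their Type IIA estimates of the decay constant and of the mass each contain an undetermined geometric factor, and their Type IIB estimate refers to one two-modulus geometry. The related proposal of refs.~\cite{AAG} treats the coupling in string units as a free parameter.

We write the couplings of a canonically normalised axion $a$ as
\begin{equation}
\mathcal L=\frac{\alpha_s}{8\pi}\frac{a}{f_g}\,G^A_{\mu\nu}\widetilde G^{A\mu\nu}
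+\frac{\alpha_{em}}{8\pi}\frac{a}{f_\gamma}\,F_{\mu\nu}\widetilde F^{\mu\nu},
\label{lag}
\end{equation}
so that each theta angle is $\theta=a/f$. We set $M_s=\alpha'^{-1/2}$ and denote the reduced Planck mass by $M_p$. For a gauge group with tree level coupling $\alpha$, the instanton action is $S=2\pi/\alpha$.

Examples have long suggested that $f$ cannot be far below $M_s$ \cite{SW,local}. Reece \cite{Reece} conjectured the general inequality
\begin{equation}
\rho\equiv\frac{M_s}{2\pi\sqrt S\,f}\ \lesssim\ 1 ,
\label{conj}
\end{equation}
on the basis of naturalness and of axion string tensions (see also \cite{species}). Benabou, Fraser, Reig and Safdi \cite{BFRS} added unitarity arguments and a scan of Calabi-Yau hypersurfaces. The closest work to ours is that of Reece, Rudelius and Tudball \cite{RRT}. They showed that $\rho$ stays finite along paths towards the boundaries of the K\"ahler cone of a given manifold, and found numerically that it never much exceeds one. These arguments do not supply a constant valid for all manifolds, which is needed to turn a measurement into a limit.

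Our main result is such a limit. Consider a stack of seven-branes in a Type IIB orientifold or in F-theory, and suppose that rational curves in the compact space have area at least $\eps$ in units of $l_s^2=4\pi^2\alpha'$. Then {\it every $C_4$ axion, whatever the origin of its mass, couples to the stack with a decay constant obeying}
\begin{equation}
\frac1{f^2}\ \le\ \frac{2S^2}{M_p^2}+\frac{8\pi^2\delta}{M_s^2}\left(\frac{g_sS}{\eps}+\pi b\,\eps\right).
\label{main}
\end{equation}
Here $b=2$ if $g_s/\alpha\ge2\eps^2$, and $b=9/4$ otherwise. The number $\delta$ depends only on the type of brane. It equals 1 for an ordinary $U(N)$ stack distinct from its orientifold image, and never exceeds 6. No Hodge or intersection number appears. For $\delta=1$ and $g_s/\alpha\ge 2\eps^2$ equality is attained.

Like refs.~\cite{IML,RRT} we use the classical, unwarped effective action, neglecting curvature corrections, string loops and instantons. Within that approximation the inequalities below are exact. The usual condition for trusting it is $g_s\le1$ and $\eps\ge1$, the stretched K\"ahler cone of ref.~\cite{DLMS}.

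In section 2 we recall what a collider rate implies for the couplings. In section 3 we derive eq.(\ref{main}), show that it is optimal, and apply it to the conjecture (\ref{conj}) and to the megaxion. We then examine the flux induced mass in Type IIA. The geometric inequalities are proved in the Appendix.

\section{A Megaxion and its Collider Rate}

Conventions for $f$ vary, so we compare with ref.~\cite{IML} through the widths. For an axion of mass $m$, eq.(\ref{lag}) gives
\begin{equation}
\Gamma_{gg}=\frac{\alpha_s^2m^3}{32\pi^3f_g^2},\qquad
\Gamma_{\gamma\gamma}=\frac{\kappa_\gamma^2m^3}{64\pi},\qquad
\kappa_\gamma=\frac{\alpha_{em}}{2\pi f_\gamma}.
\label{widths}
\end{equation}
The diphoton rate of a narrow resonance produced by gluon fusion is \cite{Fran}
\begin{equation}
\sigma=\frac{C_{gg}}{m\,s}\,\frac{\Gamma_{gg}\Gamma_{\gamma\gamma}}{\Gamma},
\end{equation}
where $C_{gg}$ is the gluon luminosity factor. The total width $\Gamma$ exceeds each partial width. Hence, whatever other channels are open,
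\begin{equation}
\frac{\Gamma_{gg}}m\ge\frac{\sigma s}{C_{gg}},\qquad
\frac{\Gamma_{\gamma\gamma}}m\ge\frac{\sigma s}{C_{gg}}.
\end{equation}

As a benchmark we keep the inputs of ref.~\cite{IML}: $m=750$ GeV, $\sqrt s=13$ TeV, $C_{gg}=2137$ and $\sigma=7.6\pm1.9$ fb. Two standard deviations below the central value they require
\begin{equation}
\Gamma_{gg}/m\ge7.7\times10^{-7},\qquad
\kappa_\gamma\ge1.66\times10^{-5}\ {\rm GeV}^{-1}.
\label{need}
\end{equation}
A signal thus bounds the couplings from below. An upper bound on the couplings in string units will therefore bound $M_s$ from above.

\section{A Megaxion as an Upper Limit on the String Scale}

Let $B$ be the physical compact space. It is either the O3/O7 quotient of a smooth Calabi-Yau threefold $X$ with $h^{2,0}=0$, or the smooth projective base of an elliptic Calabi-Yau fourfold. In the first case integrals over $B$ are half of those over $X$. We set $l_s=1$ and use the string frame. In F-theory the same formulae hold in the Einstein frame, with $g_s$ set to one and $2\pi/M_s$ read as the ten-dimensional Planck length.

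Let $J$ be the K\"ahler class and $D$ the divisor wrapped by a stack. We define
\begin{equation}
\V=\tfrac16J^3,\qquad \tau=\tfrac12D\cdot J^2,\qquad \ell=-D^2\cdot J .
\end{equation}
Dimensional reduction gives \cite{SW,GL}
\begin{equation}
M_s=2\pi,\qquad M_p^2=\frac{4\pi\V}{g_s^2},\qquad \frac{g_s}{\alpha}\ge\tau .
\label{dict}
\end{equation}
The last relation is an equality without worldvolume flux. Flux can only increase the Born-Infeld integrand.

The internal RR potentials, normalised to unit periods, have kinetic term $-\pi\int_B|\partial_\mu C|^2$, and the theta angle is $\theta=2\pi\int_DC_4$. A canonically normalised axion is therefore a fluctuation $C_4=a\,\omega/\sqrt{2\pi}$, with $\omega$ harmonic and of unit norm. Its coupling is $1/f=\sqrt{2\pi}\int_D\omega$, so that
\begin{equation}
\frac1{f^2}\le\frac{(2\pi)^3}{M_s^2}\,\N(D),\qquad
\N(D)=\max_{\omega}\frac{\left(\int_D\omega\right)^2}{\int_B|\omega|^2}.
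\label{norm}
\end{equation}
This holds for every mass eigenstate. St\"uckelberg couplings only remove some directions $\omega$, and a mass matrix only selects a basis among the rest. Mass mixing with fields which do not couple to $F\wedge F$ lowers the coupling.

The maximum $\N$ is the squared norm of the harmonic 2-form dual to $D$. For a harmonic $(1,1)$-form one has $*\eta=-J\wedge\eta+\frac32(\eta\cdot J^2/J^3)\,J\wedge J$. This gives the standard expression
\begin{equation}
\N(D)=\frac{\tau^2}{\V}+\ell .
\label{split}
\end{equation}
By eq.(\ref{dict}) the first term contributes at most $2S^2/M_p^2$ to $1/f^2$. Any coupling stronger than gravity must come from $\ell$, which can be positive only for divisors which do not move (see e.g.\ \cite{Jain}).

The problem is to bound $\ell$ without knowing the intersection numbers. In a Calabi-Yau manifold $D|_D$ is the canonical class of $D$, so a large $\ell$ means a very negative canonical class. Mori's theorem then forces $D$ to contain a small rational curve. In the Appendix we make this quantitative. For a stack on any irreducible surface, smooth or singular, we prove
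\begin{equation}
\ell\le\delta\left(\frac{2g_s}{\alpha\,\eps}+b\,\eps\right)
\qquad\text{and}\qquad
\ell\le\frac{6\delta\,\tau}{\eps},
\label{ell}
\end{equation}
with $\delta$ as in table \ref{tdelta}. Inserting the first inequality in eqs.(\ref{norm}) and (\ref{split}) yields eq.(\ref{main}).

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|c|}
\hline
Stack & $\delta$\\ \hline\hline
$U(N)$ on a surface distinct from its image, or $Sp(N)$ & $1$\\
$U(N)$ or $SO(N)$ on an invariant surface & $2$\\ \hline
F-theory fibres $I_n,\ I_n^*$ & $1,\ 2$\\
F-theory fibres $III,\ IV,\ IV^*,\ III^*,\ II^*$ & $4/3,\ 3/2,\ 3,\ 4,\ 6$\\ \hline
\end{tabular}
\caption{The coefficient $\delta$ in eq.(\ref{main}).}
\label{tdelta}
\end{table}

Let us show that the bound cannot be improved. Take $B$ to be the $\mathbb P^1$ bundle over $\mathbb P^1\times\mathbb P^1$ with disjoint sections $D$ and $D_\infty=D+2h_1+2h_2$, where $h_{1,2}$ are the two rulings. Then $-K_B=2D_\infty$, and $h_1,h_2,D_\infty$ are free of base points and have an ample sum.

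An $SU(3)$ group on $D$ requires the Tate coefficients $a_i$, $i=1,2,3,4,6$, to vanish there to orders $r=0,1,1,2,3$ \cite{Weigand}. The residual classes $(2i-r)D_\infty+2r(h_1+h_2)$ are free of base points, so this model exists. Since $D_\infty|_D=0$, the section $a_1$ is a non-zero constant on $D$. The O7-plane $a_1^2+4a_2=0$ of the weak coupling limit therefore misses $D$, which lifts to a brane-image pair. Now choose
\begin{equation}
J=\eps\,h_1+y\,h_2+z\,D_\infty,\qquad y,z\ge\eps .
\end{equation}
Every curve has area at least $\eps$. Using $D|_D=-2h_1-2h_2$ we find
\begin{equation}
\tau=\eps y,\qquad \ell=2(y+\eps)=\frac{2\tau}\eps+2\eps .
\end{equation}
Without flux, the axion which attains the maximum in eq.(\ref{norm}) thus saturates eq.(\ref{main}) for any $g_s/\alpha\ge2\eps^2$. Taking $z$ large makes $M_s/M_p$ as small as desired.

We can now address the conjecture (\ref{conj}). Eqs.(\ref{dict})--(\ref{ell}) give
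\begin{equation}
\rho^2\le g_s\left(\frac{\tau}{\V}+\frac{6\delta}{\eps}\right)
\le\frac{S M_s^2}{2\pi^2M_p^2}+\frac{6\delta g_s}{\eps}.
\label{rho}
\end{equation}
The derivation applies equally to a D3 instanton on an irreducible divisor. The first term cannot be omitted. Choosing $\omega=J^2/2$ in eq.(\ref{norm}) gives $\N\ge\tau^2/3\V$, which is the known inequality $fS\le\sqrt{3/2}\,M_p$ \cite{ERRT}. Without flux, the most strongly coupled axion therefore has $\rho^2\ge SM_s^2/6\pi^2M_p^2$. It follows that {\it in the stretched K\"ahler cone the conjecture holds for an irreducible divisor if and only if $S\lesssim M_p^2/M_s^2$}. It fails for divisors of very high degree. For example, a surface of degree $d$ in the quintic has $\rho^2=g_sd/\eps$, with $\eps$ the area of a line.

Gauge branes cannot have such high degree, because of tadpole cancellation. Let $n$ be the multiplicity of $D$ in the seven-brane tadpole, so that $n=N$ for $U(N)$. A second use of the cone theorem, given in the Appendix, shows that $\tau/\V\le144/(n\eps)$.

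The scans of refs.~\cite{BFRS,RRT} concern hypersurfaces $X$ in toric fourfolds, with all quantities computed on $X$. If the torus invariant curves of the ambient space have area at least $\eps$, we show that $\tau/\V\le3/\eps$ for each prime toric divisor. (On a singular ambient space this condition can be stronger than the stretching used in scans.) Altogether
\begin{equation}
M_s\le2\pi\sqrt S\,f\,\sqrt{\frac{c\,g_s}{\eps}},\qquad
c=\begin{cases}6\delta+144/n&\text{gauge divisors},\\[1mm] 9&\text{prime toric divisors}.\end{cases}
\label{proved}
\end{equation}
This proves eq.(\ref{conj}) for these $C_4$ axions, uniformly in $h^{1,1}$ and in the moduli. The constants $c$ are not claimed to be optimal.

A D3-brane on the smallest rational curve is a string of tension $T=M_s^2\eps/2\pi g_s$, where $\eps$ is now the area of that curve. For gauge divisors eq.(\ref{proved}) therefore also reads
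\begin{equation}
T\le2\pi c\,Sf^2 .
\end{equation}
The relation $T\sim2\pi Sf^2$ of ref.~\cite{Reece} is known to fail in some limits \cite{RRT}. We see that for the lightest string it survives as an inequality throughout the classical K\"ahler cone.

When $fS\ll M_p$ the gravitational term is negligible and the sharp form (\ref{main}) applies. For instance, a QCD axion with $\delta=\eps=1$, $g_s\le1$ and $\alpha=1/25$ implies $M_s\le114\,f_g$.

Let us apply this to the megaxion. As in refs.~\cite{IML,IMR} we take stacks $a,b,c,d$, with $U(3)$ on the first and hypercharge $Q_Y=\frac16Q_a-\frac12Q_c+\frac12Q_d$, here realised on D7-branes. A $U(N)$ stack entering $Q_Y$ with coefficient $q$ contributes to the hypercharge kinetic function with weight $w=2Nq^2$. Thus
\begin{equation}
D_Y=\tfrac16D_a+\tfrac12D_c+\tfrac12D_d,\qquad
\frac1{\alpha_Y}=\frac1{6\alpha_a}+\frac1{2\alpha_c}+\frac1{2\alpha_d}.
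\end{equation}
For an axion which does not couple to $W$'s, the photon and hypercharge theta angles coincide. Eqs.(\ref{widths}) and (\ref{norm}) then give
\begin{equation}
M_s\le\frac{\alpha_{em}}{\kappa_\gamma}\sqrt{2\pi\N_Y},\qquad \N_Y=\N(D_Y).
\label{ceiling}
\end{equation}

We set $\eps=1$ and drop the terms of order $1/\V$, which are negligible at low string scale. If the three stacks wrap distinct brane-image pairs, the cross terms $-D_i\cdot D_j\cdot J$ in $\ell$ are minus the areas of the intersection curves. They are not positive, so
\begin{equation}
\N_Y\le\sum_iw_i^2\left(\frac{2g_s}{\alpha_i}+\frac94\right)\le\frac{g_s}{\alpha_Y}+\frac{19}{16}.
\label{Y1}
\end{equation}
If the stacks may coincide or wrap invariant surfaces, we use $\delta\le2$ and the Cauchy-Schwarz inequality $\N_Y\le(\sum_jw_j)\sum_iw_i\N(D_i)$. Since $\sum_jw_j=7/6$,
\begin{equation}
\N_Y\le\frac{14}{3}\frac{g_s}{\alpha_Y}+\frac{49}8 .
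\label{Y2}
\end{equation}

One may try to evade these limits with $C_2$ and $C_0$ axions, which couple to magnetised branes. Suppose that each stack wraps a smooth surface $E\subset X$ with supersymmetric flux. Suppose also that every curve $C$ has area at least $E\cdot C$, so that curves leaving the brane are not small either. We show in the Appendix that for an arbitrary mixture of all the RR axions each stack then obeys $\N\le16g_s/\alpha+9/2$. The same Cauchy-Schwarz step gives
\begin{equation}
\N_Y\le\frac{56}{3}\frac{g_s}{\alpha_Y}+\frac{49}8 .
\label{Y3}
\end{equation}

The hypercharge coupling grows with energy, so $1/\alpha_Y\le100$. With $\alpha_{em}\le1/125$ at 750 GeV, eqs.(\ref{need}) and (\ref{ceiling}) give $M_s\le1.21\sqrt{\N_Y}$ TeV. The results are collected in table \ref{tlim}. Dijet searches already required $M_s>7$ TeV in 2015 \cite{dijet}, so the first row is excluded for $g_s\le0.3$. For any future resonance the entries scale as $1/\kappa_\gamma$.

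\begin{table}[htb]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & $g_s=0.1$ & $g_s=0.3$ & $g_s=1$\\ \hline\hline
$C_4$ axion, distinct brane-image pairs, eq.(\ref{Y1}) & 4.1 & 6.8 & 12.2\\
$C_4$ axion, any placement, eq.(\ref{Y2}) & 8.8 & 15 & 27\\
Any RR axion, eq.(\ref{Y3}) & 17 & 29 & 53\\ \hline
\end{tabular}
\caption{Upper limits on $M_s$ in TeV for the benchmark (\ref{need}). The range quoted in ref.~\cite{IML} extends to $10^4$ TeV.}
\label{tlim}
\end{table}

We turn finally to Type IIA, the main example of ref.~\cite{IML}. Eqs.(\ref{dict}) and (\ref{norm}) hold with $C_4$ and $D$ replaced by $C_3$ and a 3-cycle $\Pi$ of volume $V_\Pi$. On a torus the harmonic forms are constant, so $\N\le V_\Pi^2/\V\equiv\xi^{-2}$ and $f\ge\xi M_s/(2\pi)^{3/2}$. This exceeds the estimate $\xi M_s/(2\pi)^{13/2}$ used there by four orders of magnitude. For general 3-cycles we have no analogue of eq.(\ref{ell}). However, none is needed to test the proposed origin of the mass, because $\N$ drops out of the product of mass and coupling.

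In a Calabi-Yau orientifold with NS and RR fluxes, the zero modes of $C_3$ enter the tree level potential only through the internal 6-form field strength. This is the dual of the Minkowski 4-form responsible for the monodromy \cite{mono}. Its energy is
\begin{equation}
V=\frac\pi\V\Big(e-\int_BH_3\wedge C_3\Big)^2+\dots ,
\label{pot}
\end{equation}
where neither $e$ nor the omitted terms depend on $C_3$. Consider a stable Minkowski vacuum, with the open string fields held fixed. Let $a_n$ be the closed string mass eigenstates, and write the QCD angle as $\theta=\sum_na_n/f_n$.

The sum $\sum_nm_n^2/f_n^2$ is the second derivative of $V$ along the line $a_n=t/f_n$, which points along the gradient of $\theta$. Since $C_3$ has no kinetic mixing with the other closed string fields, this line is $\delta C_3=t\psi$. Here $\psi$ is the harmonic form with $\int_B\psi\wedge*\omega=\int_\Pi\omega$ for all harmonic $\omega$ which survive the orientifold projection. The form $*H_3$ is one of these, so $|\int_BH_3\wedge\psi|=|\int_\Pi*H_3|$. Therefore
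\begin{equation}
\sum_n\frac{m_n^2}{f_n^2}=\frac{2\pi}{\V}\Big(\int_\Pi*H_3\Big)^2=\frac{8\pi^2h^2}{\alpha_a^2M_p^2},
\qquad h\equiv\frac1{V_\Pi}\int_\Pi*H_3 ,
\end{equation}
where we used $V_\Pi=g_s/\alpha_a$. For the widths (\ref{widths}) this is the sum rule
\begin{equation}
\sum_n\frac{\Gamma_{gg}(a_n)}{m_n}=\left(\frac{\alpha_s}{\alpha_a}\right)^2\frac{h^2}{4\pi M_p^2}.
\label{sum}
\end{equation}
The first factor accounts for the running of the QCD coupling down to the scale at which the widths are evaluated.

The dilution of flux masses at large volume is familiar \cite{CQS}. Eq.(\ref{sum}) shows that it cannot be compensated by large flux quanta, by a small decay constant or by mixing. Every term on the left is non-negative, and $h$ is the average of a component of the physical field strength over the brane. The $\alpha'$ expansion requires $|h|\lesssim M_s$. Even for $M_s=10^4$ TeV, where $\alpha_s/\alpha_a\simeq2$, one gets $\Gamma_{gg}/m\lesssim5\times10^{-24}$. This is seventeen orders of magnitude below eq.(\ref{need}). Hence {\it ordinary fluxes cannot produce a megaxion with the benchmark rate in any such Type IIA model}.

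\section{Conclusions}

We have bounded the couplings of $C_4$ axions to seven-brane gauge fields in a way that does not depend on the topology of the compact space. A strong coupling requires a small rational curve on the brane, and eq.(\ref{main}) gives the optimal relation between the two. Together with tadpole cancellation it proves $M_s\lesssim2\pi\sqrt Sf$ for these axions.

For the megaxion benchmark of ref.~\cite{IML}, the three decades allowed for $M_s$ shrink in Type IIB to about $7-12$ TeV for distinct brane-image pairs. They shrink to $7-53$ TeV in the most general case we have treated. In Type IIA the sum rule (\ref{sum}) excludes the proposed flux mass.

These are necessary conditions, and we have not built a stabilised vacuum containing a megaxion. Strong warping, branes at singularities and open string axions lie outside the analysis. So do Type IIA masses of other origin, and the version of eq.(\ref{conj}) for D1 instantons studied in ref.~\cite{RRT}.

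\appendix
\section{Rational Curves on Seven-branes}

A real divisor class is {\it nef} if it has non-negative degree on every curve. A product of nef classes is non-negative, also when evaluated on an effective divisor. We use the following standard results \cite{KM,Beau}.

\begin{itemize}
\item[(a)] {\it Cone theorem} (\cite{KM}, Theorems 1.24 and 3.7). The closed cone of curves of a smooth projective $d$-fold is generated by its part with $K\ge0$ and by extremal rational curves with $0<-K\cdot C\le d+1$. With quotient singularities the same holds with $2d$ in place of $d+1$.

\item[(b)] On a smooth surface each $K$-negative extremal ray is spanned by a $(-1)$-curve, by a fibre if the surface is a $\mathbb P^1$ bundle, or by a line if it is $\mathbb P^2$. These have $-K\cdot C=1,2,3$ respectively (\cite{KM}, Theorem 1.28).

\item[(c)] A smooth projective surface on which no positive multiple of $K$ is effective is either $\mathbb P^2$ or a $\mathbb P^1$ bundle blown up at zero or more points. In the second case $K^2\le8$.

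\item[(d)] {\it Negativity lemma} (\cite{KM}, Lemma 3.39). Let $\mu$ be a proper birational morphism of normal varieties. If $\mu_*\Gamma$ is effective and $\Gamma\cdot C\le0$ for all contracted curves, then $\Gamma$ is effective.

\item[(e)] {\it Hodge index theorem.} On a threefold, for $L$ nef and any real $(1,1)$-class $\eta$, one has $(L\cdot\eta^2)(L\cdot J^2)\le(L\cdot\eta\cdot J)^2$.
\end{itemize}

\paragraph{The inequality for a surface.}
Let $E$ be an irreducible surface in a smooth projective threefold, and let $K_E=(K+E)|_E$. Put $v=\frac12E\cdot J^2$ and $k=-K_E\cdot J$. If every rational curve in $E$ has area at least $\eps$, we claim that
\begin{equation}
k\le\frac{6v}\eps,\qquad k\le\max\left\{\frac{2v}\eps+2\eps,\ 3\sqrt{2v}\right\}.
\label{surf}
\end{equation}
We add a multiple of the canonical class to the polarisation, a standard device of adjunction theory \cite{BS}.

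Let $\nu:Z\to E$ be the minimal resolution of the normalisation of $E$. Minimality means that $K_Z\cdot C\ge0$ for every curve contracted by $\nu$. Write $\nu^*K_E=K_Z+\Gamma$. On the normalisation $\Gamma$ pushes forward to the conductor, which is effective. On contracted curves $\Gamma\cdot C=-K_Z\cdot C\le0$. By (d), $\Gamma$ is effective. The class $j=\nu^*J$ is nef, with $j^2=2v$, and therefore
\begin{equation}
k\le-K_Z\cdot j .
\end{equation}
We may assume $K_Z\cdot j<0$, since otherwise there is nothing to prove. Then no positive multiple of $K_Z$ is effective and (c) applies.

The extremal curves in (b) have $K_Z\cdot C<0$, so they are not contracted. Their images are rational curves in $E$, whence $j\cdot C\ge\eps$. By (a) and (b) the class $j+\frac\eps3K_Z$ is nef. Intersecting it with $j$ gives $-K_Z\cdot j\le6v/\eps$, which is the first claim.

If $Z\ne\mathbb P^2$, the same argument shows that $j+\frac\eps2K_Z$ is nef. Using (c),
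\begin{equation}
0\le\left(j+\tfrac\eps2K_Z\right)^2\le2v+\eps\,K_Z\cdot j+2\eps^2 ,
\end{equation}
so that $k\le2v/\eps+2\eps$. If $Z=\mathbb P^2$, then $-K_Z\cdot j=3\sqrt{2v}$. This proves eq.(\ref{surf}).

Both entries of the maximum increase with $v$. Also $3x\le x^2+9/4$ for all $x$, and $3x\le x^2+2$ for $x\ge2$. Taking $x=\sqrt{2\hat v}/\eps$, we get for every $\hat v\ge v$
\begin{equation}
k\le\frac{2\hat v}\eps+b\,\eps ,
\label{surf2}
\end{equation}
with $b=9/4$ always, and $b=2$ if $\hat v\ge2\eps^2$.

\paragraph{From surfaces to stacks.}
In an orientifold let the stack wrap $E\subset X$, with image $E'$. Rational curves of $X$ map finitely onto rational curves of $B$, so they also have area at least $\eps$. Since $K_X=0$ we have $k=-E^2\cdot J$. There are three cases.
\begin{itemize}
\item For $E\ne E'$, the divisor $D$ pulls back to $E+E'$. Then $\tau=v$ and $\ell=k-E\cdot E'\cdot J\le k$.
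\item For a symplectic stack it pulls back to $E$. Then $\tau=v/2$ and $\ell=k/2$.
\item For a unitary or orthogonal stack with $E=E'$ it pulls back to $2E$. Then $\tau=v$ and $\ell=2k$.
\end{itemize}
Eq.(\ref{ell}) follows from eqs.(\ref{surf}) and (\ref{surf2}), with $\hat v=2g_s/\alpha$ in the second case and $\hat v=g_s/\alpha$ in the others.

In F-theory we take $E=D\subset B$. The two Weierstrass coefficients are sections of $-4K_B$ and $-6K_B$. Let them vanish along $D$ to orders $p$ and $q$, and put $\lambda=\min(p/4,q/6)$. Using the section which attains the minimum, we have $-K_B=\lambda D+R$, with $R$ effective and not containing $D$. Then
\begin{equation}
k=-(K_B+D)\cdot D\cdot J=(1-\lambda)\,\ell+R\cdot D\cdot J\ge(1-\lambda)\,\ell .
\end{equation}
Hence $\delta=1/(1-\lambda)$. Kodaira's classification \cite{Weigand} gives $\lambda=0,\frac12$ for $I_n,I_n^*$ and $\lambda=\frac14,\frac13,\frac23,\frac34,\frac56$ for $III,IV,IV^*,III^*,II^*$. This completes table \ref{tdelta}.

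\paragraph{The gravitational term.}
By (a), the class $J+\eps K_B/r$ is nef, with $r=4$ for a smooth base and $r=6$ for an orientifold. Intersecting with $J^2$ gives $-K_B\cdot J^2\le6r\V/\eps$. The seven-brane tadpole condition is $\sum_in_iD_i=-12K_B$ in F-theory, and $\sum_in_iD_i=-8K_B$ in an orientifold \cite{Weigand}. All the $D_i$ have positive volume, and $12\cdot4=8\cdot6=48$. In both cases, therefore,
\begin{equation}
n\tau\le\frac12\cdot48\cdot\frac{6\V}\eps=\frac{144\,\V}{\eps}.
\end{equation}

Next let $X$ be a smooth Calabi-Yau hypersurface in a simplicial projective toric fourfold with rays $v_j$, and let $J=\sum_jc_jD_j$ be ample on the fourfold. The edges of the polytope $\{\mathbf m:\langle\mathbf m,v_j\rangle+c_j\ge0\}$ have lattice lengths equal to the areas of the invariant curves \cite{CLS}. These lengths are at least $\eps$.

Follow an edge which leaves the $i$-th facet, and let $\mathbf m$ be its other end. Then $J$ is equivalent to $\sum_j(\langle\mathbf m,v_j\rangle+c_j)D_j$. All the coefficients are non-negative, and the $i$-th is at least $\eps$. Intersecting with $J^2$ on $X$ gives $6\V\ge2\eps\tau$ for any component of $D_i\cap X$.

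Every curve degenerates under the torus action to a sum of invariant curves, so it has area at least $\eps$. Eq.(\ref{surf}) then gives $\ell\le6\tau/\eps$. Hence $\N\le9\tau/\eps$, as used in eq.(\ref{proved}).

\paragraph{Magnetised branes.}
Let a unitary stack wrap a smooth surface $E\subset X$. A supersymmetric flux $\F$ is of type $(1,1)$ and satisfies $\int_E\F\wedge J=0$. Thus $\varphi=-\frac12\int_E\F^2\ge0$, and $g_s/\alpha=\tau+\varphi$. The theta angle is
\begin{equation}
\theta=2\pi\int_E\left(C_4+C_2\wedge\F+\tfrac12C_0\F^2\right).
\end{equation}
At fixed NS fields the three potentials have orthogonal kinetic terms, so their contributions to $\N$ add. That of $C_0$ is $\varphi^2/\V$.

To bound the contribution $\N_2$ of $C_2$, assume that $L=J-uE$ is nef, with $u>0$ and $\zeta=2u\tau/J^3<1$. All products and norms are now taken on $X$. Since $J$ does not couple to $\F$, it suffices to consider harmonic 2-forms $\omega$ with $\omega\cdot J^2=0$. For these $\|\omega\|^2=-\omega^2\cdot J$.

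Put $\eta=\omega+xJ$ with $x=-\omega\cdot J\cdot E/2\tau$, so that $\eta\cdot J\cdot E=0$. On $E$ the intersection form is negative definite on $(1,1)$-classes orthogonal to $J$. Therefore
\begin{equation}
\Big(\int_E\omega\wedge\F\Big)^2=\Big(\int_E\eta\wedge\F\Big)^2\le2\varphi\,(-E\cdot\eta^2).
\end{equation}
We have $L\cdot\eta\cdot J=xJ^3$, $L\cdot J^2=(1-\zeta)J^3$ and $J\cdot\eta^2=x^2J^3-\|\omega\|^2$. By (e),
\begin{equation}
-u\,E\cdot\eta^2=L\cdot\eta^2-J\cdot\eta^2\le\|\omega\|^2+\frac{2u\tau x^2}{1-\zeta}.
\end{equation}
Moreover $2\tau x$ is the Hodge inner product of $\omega$ and $E$, so $4\tau^2x^2\le\|\omega\|^2\|E\|^2$. Since $\int_B|\omega|^2=\frac12\|\omega\|^2$, we obtain
\begin{equation}
\N_2\le4\varphi\left(\frac1u+\frac{\|E\|^2}{2\tau(1-\zeta)}\right),\qquad
\|E\|^2\le\frac{\tau^2}{2\V}+\frac{6\tau}\eps .
\end{equation}
The hypothesis made in section 3 is $u=\eps=1$. Up to terms of order $1/\V$ this gives $\N_2\le16\varphi$. The $C_4$ contribution is at most $4\tau+9/2$, by eq.(\ref{surf2}) with $\hat v=\tau$. The total is at most $16g_s/\alpha+9/2$, as stated before eq.(\ref{Y3}).

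\end{document}
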